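\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}

\title{Rank bounds for $2$-class field towers of real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how large the $2$-class group of a real quadratic field must be to force an infinite $2$-class field tower. Using Hilbert reciprocity as an identity among the relations of the Galois group, we prove that $2$-rank $5$ suffices when the discriminant has at most two negative prime discriminant factors. We then construct finite towers over infinitely many real quadratic fields of $2$-rank $4$, and over infinitely many with $2$-class group $(4,4,4)$. Thus the exact threshold for discriminants that are sums of two squares is $5$, and the $4$-rank bounds of Maire and Lemmermeyer are best possible.
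\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{The $2$-class field tower: introduction and statements}

This paper concerns the boundary between finite and infinite $2$-class field towers over real quadratic fields. Let $K=\Q(\sqrt D)$ be such a field, and factor its discriminant into prime discriminants:
\[
D=d_1\cdots d_n>0.
\]
Let $p_i$ be the prime dividing $d_i$, and let $\nu$ be the number of negative $d_i$. Then $\nu$ is even, and $\nu=0$ exactly when $D$ is a sum of two squares. We write $\Cl_2(K)$ and $\Cl_2^+(K)$ for the $2$-class groups in the ordinary and narrow senses. By genus theory, the rank of $\Cl_2(K)$ is $n-1$ if $\nu=0$ and $n-2$ otherwise.

Let $L$ be the maximal pro-$2$ extension of $K$ unramified at all places, including the infinite ones. The $2$-class field tower of $K$ is finite if $[L:K]<\infty$. The field $L$ is Galois over $\Q$, and we put
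\[
H=\Gal(L/\Q).
\]

The Golod--Shafarevich inequality \cite{GS,Ro} shows that the tower is infinite when $\Cl_2(K)$ has rank at least $6$. For imaginary quadratic fields the corresponding bound is $5$, and Martinet \cite{Mar} asked whether it can be lowered by one. Mouhib \cite{Mo} proved that it can when exactly one prime discriminant is negative; see \cite{Wa} for further work. The real counterpart of Martinet's question is whether rank $5$ suffices. The earlier results known to us, such as \cite{Ge,Le,Mai}, need extra hypotheses on the $4$-rank or on the Legendre symbols between the $p_i$. Our first theorem has no hypothesis of either kind.

\begin{thm}[Infinite towers]\label{infinite}
Suppose that $\Cl_2(K)$ has rank $5$ and that $\nu\le2$. Then the $2$-class field tower of $K$ is infinite. More precisely, if $I$ is the augmentation ideal of $\F_2[[H]]$, then
\[
\dim \F_2[[H]]/I^k\ \ge\ 3^{k-1}\qquad(k\ge1).
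\]
\end{thm}

There is a parallel problem for the $4$-rank. An imaginary quadratic field whose class group contains $(\Z/4)^3$ has an infinite tower, by Hajir's theorem \cite{Ha}. For real fields, Maire \cite{Mai} obtained the same conclusion from $(\Z/4)^4\subset\Cl_2(K)$, and Lemmermeyer \cite{Le} obtained it from $(\Z/4)^4\subset\Cl_2^+(K)$. Lemmermeyer left open whether these results are best possible, noting that no real field with $\Cl_2^+(K)\simeq(\Z/4)^3$ and finite tower was known \cite[\S3]{Le}. Our second theorem settles this, and also shows that the rank in Theorem \ref{infinite} cannot be lowered.

\begin{thm}[Finite towers]\label{finite}
Each of the following conditions holds for infinitely many real quadratic fields $K$ with $\nu=0$ and finite $2$-class field tower:
\begin{enumerate}
\item $\Cl_2(K)$ has rank $4$;
\item $\Cl_2(K)\simeq\Cl_2^+(K)\simeq(\Z/4)^3$.
\end{enumerate}
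An example of the first kind is $D=5\cdot37\cdot41\cdot53\cdot281$.
\end{thm}

Section \ref{sec:relations} presents $H$ by inertia involutions. The presentation has one relation for each ramified prime and one for the real place, and the reciprocity law gives an identity among these relations. In Section \ref{sec:inequality} we show that the identity generates an almost free module. This adds a negative term to the Golod--Shafarevich count, which is just large enough to prove Theorem \ref{infinite}.

In Section \ref{sec:examples} we use the same relations in the Lie algebra of the lower central series to prove Theorem \ref{finite}. No machine computation is needed. Section \ref{sec:application} records the resulting thresholds.

We do not decide the rank $5$ question when $\nu=4$ or $6$. The obstacle is explained at the end of Section \ref{sec:inequality}.

\section{The $2$-class field tower: relations}\label{sec:relations}

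Subgroups of pro-$2$ groups are understood to be closed, and $\Phi$ denotes the Frattini subgroup. Let $L^+$ be the maximal pro-$2$ extension of $K$ unramified at the finite places, and put $H^+=\Gal(L^+/\Q)$. Then $H$ is the quotient of $H^+$ by the normal closure of a complex conjugation $c$.

Fix a place above each $p_i$. The maximal unramified pro-$2$ extension of $\Q_{p_i}(\sqrt D)$ has Galois group
\[
\Delta_i\simeq\Z/2\times\Z_2
\]
over $\Q_{p_i}$, and $\Delta_i$ maps onto the decomposition group in $H^+$. So the latter is generated by an involution $\sigma_i$, which generates inertia, and a Frobenius element $y_i$ commuting with $\sigma_i$. We use the same letters for the corresponding generators of $\Delta_i$ and for the images in $H$.

By genus theory, $\Phi(H^+)$ has fixed field $\Q(\sqrt{d_1},\dots,\sqrt{d_n})$, on which $\sigma_i$ changes the sign of $\sqrt{d_i}$ only. Let $F$ be the free pro-$2$ product of $n$ groups $\langle s_i\rangle$ of order $2$. Then $s_i\mapsto\sigma_i$ defines a surjection $F\to H^+$ which is bijective on Frattini quotients. Let $R^+\subset R$ be the kernels of the maps from $F$ to $H^+$ and to $H$.

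Choose lifts $\eta_i$ and $\kappa$ in $F$ of $y_i$ and $c$, and put
\[
\rho_i=s_i\eta_is_i\eta_i^{-1}\in R^+,\qquad J=\{i: d_i\ne-4\}.
\]
The group $R$ is normally generated by $R^+$ and $\kappa$, and
\begin{equation}\label{kappa}
\kappa\equiv\prod_{d_i<0}s_i\pmod{\Phi(F)}.
\end{equation}

The next proposition is a form of the presentations of Fr\"ohlich and Koch \cite{Fr,Ko}. We give the proof, by the classical twisting argument of Scholz and Reichardt, because we need the exact identity (2) and must allow even $D$.

\begin{prop}\label{presentation}
\leavevmode
\begin{enumerate}
\item $R^+$ is normally generated by $\rho_1,\dots,\rho_n$.
\item $\prod_{i\in J}\rho_i\equiv\kappa^2$ modulo $(R^+)^2[R^+,F]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi:R^+\to\F_2$ be a nonzero continuous $F$-invariant homomorphism. Then $E=F/\ker\chi$ is a central extension of $H^+$ by $\F_2$. Pulling it back to the absolute Galois group $G_\Q$ gives a class $\beta\in\operatorname{Br}(\Q)[2]$. We compute its local invariants, viewed in $\F_2$.

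The invariant is $0$ at a prime not dividing $D$, since the class is unramified there. At the real place it is $\chi(\kappa^2)$.

At $p_i$, let $\alpha,\varphi\in H^1(\Delta_i,\F_2)$ be the basis dual to $\sigma_i,y_i$. The group $H^2(\Delta_i,\F_2)$ has basis $\alpha\cup\alpha$, $\alpha\cup\varphi$. The two coordinates of a central extension record the square of a lift of $\sigma_i$ and the commutator of lifts of $\sigma_i$ and $y_i$. Since $s_i^2=1$, our class is $\chi(\rho_i)\,\alpha\cup\varphi$. Here $\varphi$ is the unramified quadratic character, and $\alpha$ is the character of $\sqrt{d_i}$ up to an unramified twist. So the invariant of $\alpha\cup\varphi$ is $\operatorname{ord}_{p_i}(d_i)$ modulo $2$, which is $1$ exactly when $i\in J$.

The reciprocity law now gives $\sum_{i\in J}\chi(\rho_i)=\chi(\kappa^2)$. As this holds for every $\chi$, we obtain (2).

For (1), it suffices to show that no such $\chi$ kills all the $\rho_i$. Suppose that one does. Then $\beta$ vanishes at all finite places, so $\beta=0$, and $G_\Q\to H^+$ lifts to a homomorphism $\psi:G_\Q\to E$.

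There are also local lifts $\psi_p$. For $p=p_i$ we use the homomorphism $\Delta_i\to E$ given by $\sigma_i\mapsto s_i$, $y_i\mapsto\eta_i$. For every other $p$ we take an unramified lift. The restriction of $\psi$ differs from $\psi_p$ by a local quadratic character, which is unramified for almost all $p$. Some product of prime discriminants gives a global quadratic character agreeing with all of these on inertia. After twisting by it, we may assume that $\psi$ agrees with every $\psi_p$ on inertia.

The restriction of $\psi$ to $G_K$ is then unramified at all finite places. Hence $\psi$ factors through $H^+$ and gives a section of $E\to H^+$ with $\sigma_i\mapsto s_i$. The $s_i$ generate $E$, so this section is surjective. This contradicts $\chi\ne0$.
\end{proof}

\section{Towards infinitude: the reciprocity inequality}\label{sec:inequality}

Let $\Lambda=\F_2[[H]]$, with augmentation ideal $I$ and associated graded algebra $\gr\Lambda$. Put $x_i=\sigma_i+1$, so that $x_i^2=0$. Since $\sigma_i$ acts nontrivially on $K$, the class $\bar x_i\in I/I^2\simeq H/\Phi(H)$ is nonzero. Define
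\[
a_k=\dim\Lambda/I^k,\qquad b_k=\dim\Lambda/(I^k+\Lambda x_i),
\]
where $I^k=\Lambda$ for $k\le0$.

\begin{lem}\label{jennings}
\leavevmode
\begin{enumerate}
\item $a_k=b_k+b_{k-1}$ for all $k$. In particular, $b_k$ is independent of $i$.
\item The space of $\lambda\in\gr\Lambda$ with $\lambda\cdot(I/I^2)=0$ has dimension at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
By the theorem of Jennings and Quillen (\cite{Qu}, \cite[Chapter 12]{DDMS}), $\gr\Lambda$ is the restricted enveloping algebra of a graded restricted Lie algebra $\mathfrak L$ with $\mathfrak L_1=I/I^2$.

(1) By the Poincar\'e--Birkhoff--Witt theorem, $\gr\Lambda$ is a free right module over $\F_2[\bar x_i]/(\bar x_i^2)$. So an element killed on the right by $\bar x_i$ lies in $(\gr\Lambda)\bar x_i$. Removing leading terms one at a time, we see that $\lambda x_i\in I^k$ implies $\lambda\in I^{k-1}+\Lambda x_i$. Thus right multiplication by $x_i$ is a bijection from $\Lambda/(I^{k-1}+\Lambda x_i)$ to $(I^k+\Lambda x_i)/I^k$, which proves (1).

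(2) Such a $\lambda$ is killed by the whole augmentation ideal of $\gr\Lambda$. If $\mathfrak L$ is finite-dimensional, these elements are the right integrals of a finite-dimensional Hopf algebra, and they form a line \cite{LS}. If $\mathfrak L$ is infinite-dimensional and $\lambda\neq0$, take a nonzero homogeneous $u\in\mathfrak L$ of degree larger than every degree occurring in $\lambda$. Then $\lambda u\ne0$ by Poincar\'e--Birkhoff--Witt, a contradiction.
\end{proof}

Consider the left $\Lambda$-module
\[
C=\bigoplus_{i=1}^n(\Lambda/\Lambda x_i)\,e_i,\qquad\text{for which}\quad\dim C/I^kC=nb_k.
\]
The elements $(e_i,\sigma_i)\in C\rtimes H$ are involutions. So there is a continuous map $\partial:F\to C$ with
\[
\partial s_i=e_i,\qquad\partial(gh)=\partial g+g\,\partial h.
\]
On $R$ it is a homomorphism, and $\partial(grg^{-1})=g\,\partial r$ for $r\in R$. The map $e_i\mapsto x_i$ gives an exact sequence
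\begin{equation}\label{crowell}
0\to\partial R\to C\to I\to0.
\end{equation}
Indeed, $\partial$ induces a crossed homomorphism $H\to C/\partial R$, and the corresponding $\Lambda$-linear map $I\to C/\partial R$ is inverse to $C/\partial R\to I$. By Proposition \ref{presentation}(1),
\begin{equation}\label{generators}
\partial R^+=\sum_i\Lambda\,\partial\rho_i,\qquad\partial R=\partial R^++\Lambda\,\partial\kappa.
\end{equation}

\begin{lem}\label{identities}
\leavevmode
\begin{enumerate}
\item $\partial\rho_i\in IC$ and $x_i\,\partial\rho_i=0$.
\item There are $u_1,\dots,u_n\in\Lambda$, with $u_i\in1+I$ for $i\in J$, such that $\sum_iu_i\,\partial\rho_i=0$.
\item If $\nu=0$, then $\partial\kappa\in IC$. If $\nu=2$ and $d_1,d_2<0$, then $x_1\,\partial\kappa\in I^2C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\sigma_i$ commutes with $y_i$ and fixes $e_i$, we have
\[
\partial\rho_i=(1+y_i)e_i+x_i\,\partial\eta_i.
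\]
Both assertions follow.

(2) Apply $\partial$ to Proposition \ref{presentation}(2). It kills squares of elements of $R$, including $\kappa^2$, and maps $[R^+,F]$ into $I\,\partial R^+$. By \eqref{generators}, this gives $\sum_{i\in J}\partial\rho_i\in\sum_iI\,\partial\rho_i$.

(3) Modulo $IC$, the map $\partial$ is a homomorphism on $F$. So \eqref{kappa} gives $\partial\kappa\equiv\sum_{d_i<0}e_i$ modulo $IC$, which settles the case $\nu=0$. If $\nu=2$, then $\sigma_1\sigma_2\in\Phi(H)$ because $\kappa$ is trivial in $H$. Thus $x_1+x_2\in I^2$, and
\[
x_1(e_1+e_2)=(x_1+x_2)e_2\in I^2C.\qedhere
\]
\end{proof}

We now make a filtered dimension count of the usual Golod--Shafarevich type. The new feature is the term $-a_{k-2}$.

\begin{prop}[The reciprocity inequality]\label{inequality}
Let $w_k$ be the dimension of the image of $\Lambda\,\partial\kappa$ in $C/I^{k-1}C$. Then, for $k\ge2$,
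\[
a_k-nb_{k-1}+nb_{k-2}-a_{k-2}+w_k\ \ge\ 0.
\]
\end{prop}

\begin{proof}
The map $C\to I$ sends $I^{k-1}C$ onto $I^k$. By \eqref{crowell}, the image of $\partial R$ in $C/I^{k-1}C$ therefore has dimension
\begin{equation}\label{lower}
nb_{k-1}-a_k+1.
\end{equation}

By Lemma \ref{identities}(1), the rule $e_i\mapsto\partial\rho_i$ defines a $\Lambda$-linear map
\[
\theta:C/I^{k-2}C\to C/I^{k-1}C,
\]
whose image is the image of $\partial R^+$. By Lemma \ref{identities}(2), $\theta$ kills $z=\sum_iu_ie_i$. We claim that the map
\begin{equation}\label{zmap}
\Lambda/I^{k-2}\to C/I^{k-2}C,\qquad\lambda\mapsto\lambda z,
\end{equation}
has a kernel of dimension at most $1$.

Suppose that $\lambda z\in I^{k-2}C$, where $\lambda\in I^j\setminus I^{j+1}$ and $j<k-2$. For each $i$ we have $\lambda u_i\in I^{k-2}+\Lambda x_i$, and hence
\[
\lambda u_ix_i\in I^{k-1}\subset I^{j+2}.
\]
For $i\in J$, this says that the leading form $\bar\lambda\in I^j/I^{j+1}$ satisfies $\bar\lambda\bar x_i=0$.

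The $\bar x_i$ with $i\in J$ span $I/I^2$. This is clear unless some $d_i$ is $-4$, and in that case we use the relation $\sum_{d_i<0}\bar x_i=0$ coming from \eqref{kappa}. So all leading forms of elements of the kernel of \eqref{zmap} lie in the space of Lemma \ref{jennings}(2). This proves the claim.

It follows that the image of $\theta$ has dimension at most $nb_{k-2}-a_{k-2}+1$. Adding $w_k$ gives an upper bound for \eqref{lower}, by \eqref{generators}. This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
If $\nu=0$, then $n=6$, and $w_k\le a_{k-2}$ by Lemma \ref{identities}(3).

If $\nu=2$, then $n=7$, and we may assume $d_1,d_2<0$. Let $N'\subset N$ be the images of $\Lambda x_1\partial\kappa$ and $\Lambda\,\partial\kappa$ in $C/I^{k-1}C$. The module $N/N'$ has a generator killed by $x_1$ and $I^{k-1}$. By Lemma \ref{identities}(3), the module $N'$ has a generator killed by $x_1$ and $I^{k-3}$. Hence $w_k\le b_{k-1}+b_{k-3}$.

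In either case, Proposition \ref{inequality} and Lemma \ref{jennings}(1) give
\[
b_k-5b_{k-1}+6b_{k-2}\ge0\qquad(k\ge2).
\]
Equivalently, $b_k-2b_{k-1}\ge3(b_{k-1}-2b_{k-2})$. Since $b_0=0$ and $b_1=1$, we conclude that $a_k\ge b_k\ge3^{k-1}$. In particular $H$ is infinite.
\end{proof}

We make two comments on the argument.

1. The usual use of reciprocity is to discard one relation. That would give $-b_{k-2}$ in place of $-a_{k-2}$, and the polynomial $1-5t+6t^2+t^3$ in place of $(1-2t)(1-3t)$. The former is positive for $t>0$, so this weaker count is not enough.

2. If the rank is $5$ and $\nu=4$ or $6$, our bound is only $w_k\le a_{k-1}$. The resulting polynomial $1-5t+7t^2-t^3$ is positive on $(0,1)$, and no conclusion follows.

\section{Examples}\label{sec:examples}

Throughout this section, $D=p_1\cdots p_n$ with all $p_i\equiv1\pmod4$.

\subsection{General strategy}
Let $\gamma_m$ be the lower central series of $H$, and let
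\[
\fg=\bigoplus_{m\ge1}\fg_m,\qquad\fg_m=\gamma_m/\gamma_{m+1}.
\]
Since $H$ is generated by involutions, $\gamma_2=\Phi(H)$, and $\fg$ is a Lie algebra over $\F_2$ generated by the classes $\xi_i$ of the $\sigma_i$. Put
\[
X_i=\ad\xi_i,\qquad f_{ij}=[\xi_i,\xi_j]=f_{ji},\qquad\fg'=\bigoplus_{m\ge2}\fg_m.
\]
Following Lazard \cite{La}, we use the operator $\pi:\fg_m\to\fg_{m+1}$ induced by squaring. The standard commutator identities show that on $\fg'$ it is linear and commutes with the $X_i$.

Every commutator $w=[u,\sigma_i]$ is inverted by $\sigma_i$, so that $[w,\sigma_i]=w^{-2}$. Hence
\begin{equation}\label{idem}
X_i^2=\pi X_i,\qquad\text{and in particular}\qquad X_if_{ij}=\pi f_{ij}.
\end{equation}
We will also use the Jacobi identity in the form
\begin{equation}\label{jacobi}
X_if_{jk}+X_jf_{ik}+X_kf_{ij}=0.
\end{equation}
Finally, put
\[
W=\fg'/(\pi-1)\fg'.
\]
Each $\ad\xi$ with $\xi\in\fg_1$ acts on $W$.

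We will choose the primes so that the following criterion applies. Its proof produces an open abelian subgroup, as in the approach proposed by Boston and Wang \cite{BW} for $\Q(\sqrt{-5460})$. The use of an automorphism to rule out an analytic group goes back to Boston \cite{Bo}.

\begin{prop}\label{criterion}
Suppose that $\fg'$ is finitely generated over $\F_2[\pi]$, and that $\ad\xi+1$ is nilpotent on $W$ for some $\xi\in\fg_1$. Then $H$ is finite.
\end{prop}

\begin{proof}
Choose $m\ge3$ so large that $\pi:\fg_j\to\fg_{j+1}$ is bijective for all $j\ge m$. Then $\fg_m\simeq W$. For $N=\gamma_m$ we have $N^{2^j}=\gamma_{m+j}$ and $[N,N]\subset\gamma_{2m}\subset N^8$. Thus $N$ is a uniform pro-$2$ group.

Let $\fn$ be its Lie algebra over $\Z_2$ (\cite[Chapters 4 and 9]{DDMS}). We have $2^j\fn=\gamma_{m+j}$ and $[\fn,\fn]\subset8\fn$. So the group law agrees with addition modulo $4\fn$.

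Conjugation by a lift of $\xi$ is an automorphism of $\fn$ of the form $1+2B$, where $B$ induces $\ad\xi$ on $\fn/2\fn\simeq W$. By hypothesis, its eigenvalues have the form $1+2\beta$ with $\beta\equiv1$ modulo the maximal ideal of $\overline{\Z}_2$. A product of two of them is $1+2(\beta+\beta'+2\beta\beta')$, which is not of this form.

The bracket of two generalised eigenspaces lies in the generalised eigenspace for the product of the eigenvalues. Hence $\fn$, and with it $N$, is abelian. But $N$ is open in $\Gal(L/K)$, so it is the Galois group of an unramified abelian extension of a number field. Therefore $N$ is finite.
\end{proof}

\subsection{Local computation}
Let $p,q\equiv1\pmod4$ be distinct primes with $(p/q)=1$. The narrow $2$-class group of $\Q(\sqrt{pq})$ is cyclic of order divisible by $4$. Let $M_{pq}$ be the class field of its quotient of order $4$. It is dihedral of degree $8$ over $\Q$ and contains $\sqrt p$ and $\sqrt q$.

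We recall three classical facts (\cite{Re,Sc}; see also \cite[\S\S1--2]{Le}).
\begin{itemize}
\item $M_{pq}=\Q(\sqrt p,\sqrt q,\sqrt\alpha)$ with $\alpha=x+y\sqrt p$, for a suitable coprime solution of $x^2-py^2=qz^2$ with $z$ odd.
\item (Scholz) $M_{pq}$ is real if and only if $(p/q)_4=(q/p)_4$.
\item (R\'edei) Let $p,q,r\equiv1\pmod4$ be primes that are pairwise quadratic residues. Define $[p,q,r]\in\F_2$ to be $0$ if $r$ splits completely in $M_{pq}$, and $1$ otherwise. Then $[p,q,r]$ is symmetric in $p,q,r$.
\end{itemize}

We also need the following standard consequence.

\begin{lem}\label{degree}
The residue degree of $p$ in $M_{pq}$ is $1$ if and only if $(q/p)_4=1$.
\end{lem}

\begin{proof}
Since $(\alpha+z\sqrt q)^2=2\alpha(x+z\sqrt q)$, we may replace $\alpha$ by $2(x+z\sqrt q)$. At one of the primes of $\Q(\sqrt q)$ above $p$, this element is congruent to the unit $4x$. So the residue degree is $1$ exactly when $(x/p)=1$. From $x^2\equiv qz^2\pmod p$ we get $(x/p)=(q/p)_4(z/p)$. Finally $(z/p)=(p/|z|)=1$, because $x^2\equiv py^2\pmod z$.
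\end{proof}

Replacing $y_i$ by $\sigma_iy_i$ if necessary, we assume that $y_i$ fixes $\sqrt{p_i}$. Its class in $\fg_1$ is then the sum of the $\xi_j$ with $(p_j/p_i)=-1$.

If $(p_i/p_j)=1$, then $M_{p_ip_j}\subset L^+$. The map $H^+\to\Gal(M_{p_ip_j}/\Q)$ kills $\sigma_k$ for $k\ne i,j$, and sends $[\sigma_i,\sigma_j]$ to the central involution. So when an element of $\gamma_2(H^+)$ is written modulo $\gamma_3(H^+)$ in terms of the commutators $[\sigma_k,\sigma_l]$, the coefficient of $[\sigma_i,\sigma_j]$ is $1$ exactly when the element acts nontrivially on $M_{p_ip_j}$. The same rule applies to its lifts to $F$.

We have $c\in\gamma_2(H^+)$, and $y_i\in\gamma_2(H^+)$ when all the $p_j$ are pairwise quadratic residues. For these elements we obtain:
\begin{equation}\label{dictionary}
\begin{array}{c|c|c}
\text{element}&\text{commutator}&\text{coefficient is $1$ if and only if}\\\hline
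c&[\sigma_i,\sigma_j]&(p_i/p_j)_4\ne(p_j/p_i)_4\\
y_i&[\sigma_i,\sigma_j]&(p_j/p_i)_4=-1\\
y_i&[\sigma_j,\sigma_k],\ i\ne j,k&[p_i,p_j,p_k]=1
\end{array}
\end{equation}

\subsection{Construction of examples}

\begin{lem}\label{chebotarev}
There are infinitely many $n$-tuples of distinct primes $p_i\equiv1\pmod4$ with any prescribed values of the following symbols:
\begin{itemize}
\item $(p_i/p_j)$ for $i<j$;
\item both $(p_i/p_j)_4$ and $(p_j/p_i)_4$, for each pair with $(p_i/p_j)=1$;
\item $[p_i,p_j,p_k]$, for each triple $i<j<k$ of pairwise quadratic residues.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $p_1,\dots,p_{m-1}$ have been chosen. Let $E=\Q(\sqrt{-1},\sqrt{p_1},\dots,\sqrt{p_{m-1}})$, and let $\chi_0,\chi_1,\dots,\chi_{m-1}$ be the corresponding quadratic characters.

The conditions on $p_m$ concern its Frobenius in $E$ and in certain quadratic extensions of $E$. These are obtained by adjoining $p_i^{1/4}$, the quartic subfield of $\Q(\mu_{p_i})$, or $M_{p_ip_j}$. Each is Galois over $\Q$, and their classes in $H^2(\Gal(E/\Q),\F_2)$ are respectively
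\[
\chi_i^2+\chi_0\chi_i,\qquad\chi_i^2,\qquad\chi_i\chi_j.
\]
These quadratic forms are linearly independent, so the extensions are independent over $E$. The Chebotarev density theorem gives infinitely many choices of $p_m$.
\end{proof}

In the next two subsections we omit powers of $\pi$ from identities in $\fg$. They can be restored by comparing degrees. We never cancel $\pi$ before passing to $W$.

\subsection{Case 1: rank four}
Take $n=5$, with indices in $\Z/5$.

\begin{assu}\label{pentagon}
For every $i$, we have $(p_i/p_{i+1})=-1$, $(p_i/p_{i+2})=1$ and $(p_i/p_{i+2})_4\ne(p_{i+2}/p_i)_4$.
\end{assu}

\begin{prop}\label{case1}
Under Assumption \ref{pentagon}, $H$ is finite.
\end{prop}

\begin{proof}
The relation $[\sigma_i,y_i]=1$ gives $[\xi_i,\xi_{i-1}+\xi_{i+1}]=0$. So all the $f_{i,i+1}$ are equal to one element $e$. Put $f_j=f_{j-1,j+1}$. By \eqref{dictionary}, the relation $c=1$ gives
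\begin{equation}\label{crel}
\textstyle\sum_jf_j=\epsilon e
\end{equation}
for some $\epsilon\in\F_2$.

By \eqref{idem}, $X_ie=e$ and $X_if_{i\pm1}=f_{i\pm1}$. Put $g_i=X_if_{i+2}$. The identity \eqref{jacobi} for the triples $(i-1,i,i+1)$ and $(i-1,i,i+2)$ gives
\[
X_if_i=0,\qquad X_if_{i-2}=g_{i-1}+e.
\]
Applying $X_i$ to \eqref{crel}, we find
\[
g_{i-1}+g_i=f_{i-1}+f_{i+1}+(1+\epsilon)e.
\]
Summing over $i$ shows that the last term, which is $(1+\epsilon)\pi e\in\fg_3$, vanishes.

Now put $s=\sum_ig_i$. Then
\[
s+g_i=(g_{i+1}+g_{i+2})+(g_{i+3}+g_{i+4})=f_i+f_{i+1}.
\]
Since $X_ig_i=g_i$ by \eqref{idem}, it follows that
\[
X_is=g_i+f_{i+1}=s+f_i.
\]
Thus the $\F_2[\pi]$-span of $e$, the $f_j$ and $s$ is stable under every $X_i$. It contains $\fg_2$, so it equals $\fg'$.

Let $X=\sum_iX_i$. In $W$ we have
\[
Xe=e,\qquad Xf_j=g_{j-2}+g_{j+1}+e=f_j+(1+\epsilon)e=f_j,\qquad Xs=s+\epsilon e.
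\]
Hence $(X+1)^2=0$ on $W$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{exam}
Take $(p_0,\dots,p_4)=(5,37,281,41,53)$. Cyclically adjacent primes are quadratic nonresidues of each other. The other five pairs are residues, with the following quartic symbols:
\[
\begin{array}{c|ccccc}
(p,q)&(5,41)&(5,281)&(37,41)&(37,53)&(53,281)\\\hline
(p/q)_4&-1&-1&1&-1&-1\\
(q/p)_4&1&1&-1&1&1
\end{array}
\]
So $\Q(\sqrt{112963405})$ has a finite $2$-class field tower.
\end{exam}

As $\Cl_2(K)$ has rank $n-1=4$, Proposition \ref{case1} and Lemma \ref{chebotarev} prove Theorem \ref{finite}(1).

\subsection{Case 2: class group $(4,4,4)$}
Take $n=4$.

\begin{assu}\label{square}
The primes $p_1,\dots,p_4$ are pairwise quadratic residues. We have $(p_j/p_i)_4=-1$ exactly for
\[
(i,j)\in\{(1,4),(2,1),(2,3),(2,4),(3,4),(4,2)\},
\]
and
\[
[p_1,p_2,p_3]=[p_1,p_2,p_4]=1,\qquad[p_1,p_3,p_4]=[p_2,p_3,p_4]=0.
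\]
\end{assu}

By \eqref{dictionary}, the classes of $c$ and the $y_i$ in $\gamma_2(H^+)/\gamma_3(H^+)$ are
\begin{equation}\label{classes}
\begin{aligned}
\bar c&=f_{12}+f_{23}+f_{34}+f_{14},\\
\bar y_1&=f_{14}+f_{23}+f_{24},&\bar y_2&=f_{12}+f_{13}+f_{14}+f_{23}+f_{24},\\
\bar y_3&=f_{12}+f_{34},&\bar y_4&=f_{12}+f_{24}.
\end{aligned}
\end{equation}

\begin{lem}\label{classgroup}
Under Assumption \ref{square}, $\Cl_2(K)\simeq\Cl_2^+(K)\simeq(\Z/4)^3$.
\end{lem}

\begin{proof}
Let $v_1,v_2,v_3$ be a basis of $(\Z/4)^3$, and let $v_4=0$. Map $F$ onto $(\Z/4)^3\rtimes\{\pm1\}$ by $s_i\mapsto(v_i,-1)$. The commutator $[s_i,s_j]$ goes to the central element $2(v_i+v_j)$. Since $\eta_i\in\gamma_2(F)$, every $\rho_i$ is killed. So is $\kappa$, because each index occurs twice in $\bar c$. By Proposition \ref{presentation}(1), the map factors through $H$. Hence $\Cl_2(K)$ maps onto $(\Z/4)^3$.

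Since $\Cl_2^+(K)$ has rank $3$, it remains to show that it has no cyclic quotient of order $8$. Such a quotient would give a surjection
\[
H^+\to\Z/8\rtimes\{\pm1\},\qquad\sigma_i\mapsto(\beta_i,-1),
\]
since $\Gal(K/\Q)$ acts on ideal classes by inversion. The image of $y_i$ is a rotation commuting with a reflection, so it lies in $4\Z/8$. The image of $[\sigma_i,\sigma_j]$ is $2(\beta_i+\beta_j)$ modulo $4$. The formulas for $\bar y_1,\bar y_2,\bar y_4$ now give
\[
\beta_1+\beta_3\equiv\beta_1+\beta_2\equiv\beta_1+\beta_4\equiv0\pmod2.
\]
So all the $\beta_i$ have the same parity, which contradicts surjectivity.
\end{proof}

\begin{prop}\label{case2}
Under Assumption \ref{square}, $H$ is finite.
\end{prop}

\begin{proof}
In $\fg$ we have $\bar c=0$ and $X_i\bar y_i=0$. Write
\[
a=f_{12},\quad b=f_{23},\quad e=f_{14},\quad u=f_{13},\quad v=f_{24},\quad g=X_1v,
\]
so that $f_{34}=a+b+e$. We claim that the $X_i$ act as follows:
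\[
\begin{array}{c|cccccc}
&a&b&e&u&v&g\\\hline
X_1&a&e+g&e&u&g&g\\
X_2&a&b&v+g&a+b+g&v&g\\
X_3&a+b+e&b&b&u&g&g\\
X_4&v&a+b+v&e&a+b+g&v&g
\end{array}
\]
The entries $X_if_{ij}$ come from \eqref{idem}. The others are found in this order.
\begin{itemize}
\item The relations $X_i\bar y_i=0$ for $i=1,3,4$ give $X_1b$, $X_3a$ and $X_4a$.
\item The relations $X_3f_{34}=X_4f_{34}=f_{34}$ give $X_3e$ and $X_4b$.
\item The identity \eqref{jacobi} for the triples $123$, $124$, $134$, $234$ gives $X_2u$, $X_2e$, $X_4u$, $X_3v$ respectively.
\item The last column follows from \eqref{idem} applied to $X_1^2v$, $X_2^2e$, $X_3^2v$ and $X_4^2u$.
\end{itemize}
Thus $a,b,e,u,v,g$ generate $\fg'$ over $\F_2[\pi]$.

We now work in $W$. Since $\bar c=[\xi_1+\xi_3,\,\xi_2+\xi_4]$ vanishes, the operators $Y=X_1+X_3$ and $Z=X_2+X_4$ commute. The table gives
\[
YZa=Y(a+v)=b+e,\qquad ZYa=Z(b+e)=a+e+g.
\]
Hence $g=a+b$. Applying $X_1$ to this equation gives $a=e$. Applying $X_3$ to it gives $g=a+e=0$, so that $a=b=e$. Then $X_2a=X_2e$ gives $a=v$, and $X_1a=X_1v$ gives $a=0$.

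Therefore $W$ is spanned by $u$, and $X_1u=u$. Proposition \ref{criterion} applies with $\xi=\xi_1$.
\end{proof}

Together with Lemmas \ref{chebotarev} and \ref{classgroup}, this proves Theorem \ref{finite}(2).

\section{Application}\label{sec:application}

We can now state the two thresholds exactly.

\begin{cor}
Let $r\ge0$ be an integer.
\begin{enumerate}
\item The condition $\operatorname{rank}\Cl_2(K)\ge r$ forces an infinite $2$-class field tower for all real quadratic fields whose discriminant is a sum of two squares if and only if $r\ge5$.
\item The condition $(\Z/4)^r\subset\Cl_2(K)$ forces an infinite $2$-class field tower for all real quadratic fields if and only if $r\ge4$. The same holds for $\Cl_2^+(K)$.
\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency in (1) is Theorem \ref{infinite} together with the Golod--Shafarevich bound. Sufficiency in (2) is the theorem of Maire \cite{Mai} and its strengthening by Lemmermeyer \cite{Le}. Necessity in both parts is Theorem \ref{finite}.
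\end{proof}

The growth estimate in Theorem \ref{infinite} also gives information about the fields inside the tower.

\begin{cor}
Suppose that $\Cl_2(K)$ has rank $5$ and that $\nu\le2$. Then $\Gal(L/K)$ is not $2$-adic analytic, and the $2$-ranks of the class groups of the number fields between $K$ and $L$ are unbounded.
\end{cor}

\begin{proof}
These ranks are the numbers of generators of the open subgroups of $\Gal(L/K)$. If they were bounded, or if $\Gal(L/K)$ were analytic, then $H$ would be a pro-$2$ group of finite rank. For such a group, $\dim\F_2[[H]]/I^k$ grows at most polynomially in $k$ (\cite{La}, \cite[Chapters 11--12]{DDMS}). This contradicts Theorem \ref{infinite}.
\end{proof}

\end{document}
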